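\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\ex}{\mathop{}\!\mathrm{ex}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\cD}{\boldsymbol{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cl}{{c\ell}}

\title{Short proofs for trivial and asymptotically trivial simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extremal number $\mathrm{ex}(n,\mathbf{F})$ of a simplicial complex $\mathbf{F}$ is bounded from below by a generalised Tur\'an number of its top layer. Axenovich, Gerbner, Liu, and Patk\'os proved that this bound is exact for four classes of complexes, and asymptotically exact for all complexes lying between a matching and an even linear cycle. Their proofs rely on a covering lemma of Gerbner, a forbidden intersection theorem of Frankl and F\"uredi, and a theorem of Kostochka, Mubayi, and Verstra\"ete on linear cycles.

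We give short proofs of both results in full, using no outside result other than Hall's theorem and Jensen's inequality. The argument for linear cycles also yields a power saving in the error term.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{simplicial complex} is a finite hypergraph in which every singleton is an edge and every subset of an edge, including the empty set, is again an edge. It is \emph{$(k-1)$-dimensional} if its largest edges have size $k$. For a simplicial complex $\FF$, the \emph{extremal number} $\ex(n,\FF)$ is the largest number of edges that a simplicial complex on $n$ vertices can have without containing a copy of $\FF$. Conlon, Piga, and Sch\"ulke~\cite{CPS} began the general study of this function, and Axenovich, Gerbner, Liu, and Patk\'os~\cite{AGLP} related it to counting cliques in uniform hypergraphs.

Let $\FF$ be $(k-1)$-dimensional, and let $\FF^k$ be the $k$-uniform hypergraph formed by its edges of size $k$. Write $\ex_k^{\cl+}(n,\FF^k)$ for the largest number of cliques of order at least $k$ in an $\FF^k$-free $k$-uniform hypergraph on $n$ vertices. The cliques of such a hypergraph, together with all sets of size less than $k$, form an $\FF$-free complex. This gives the \emph{trivial lower bound}
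\begin{equation}
\label{eq:trivial}
\ex(n,\FF)\geq\tau(n,\FF):=\ex_k^{\cl+}(n,\FF^k)+\sum_{r=0}^{k-1}\binom{n}{r}.
\end{equation}
Following~\cite{AGLP}, we call $\FF$ \emph{trivial} if equality holds for all large $n$, and \emph{asymptotically trivial} if the two sides differ by $o(n^{k-1})$.

The purpose of this note is to simplify the proofs of the two main theorems of~\cite{AGLP} on these notions. We write $\cE(\FF)$ for the set of maximal edges of $\FF$; the remaining terms are defined in Section~\ref{sec:notation}.

\begin{thm}[{\cite[Theorem~1.3]{AGLP}}]
\label{thm:trivial}
For $k\geq2$, each of the following conditions implies that a $(k-1)$-dimensional simplicial complex $\FF$ is trivial:
\begin{enumerate}[(i)]
\item all edges in $\cE(\FF)$ have size $k$;
\item the edges in $\cE(\FF)$ are pairwise disjoint;
\item $|\cE(\FF)|\leq2$;
\item $k\geq3$ and $\cE(\FF)=\{\{1,\dots,k\},\{1,k+1,\dots,2k-2\},\{2,k+1,\dots,2k-2\}\}$.
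\end{enumerate}
In case (i), we have $\ex(n,\FF)=\Theta(n^{k-1})$ whenever $\FF^k$ is edge-degenerate, or $k\geq3$ and $\FF^k$ is a linear cycle. In case (ii), if $\FF^k$ has $t$ edges and $n$ is large, then
\begin{equation}
\label{eq:formula}
\ex(n,\FF)=\sum_{r=1}^{t-1}\sum_{i=1}^{r}\binom{t-1}{r}\binom{n-t+1}{k-i}+\sum_{r=0}^{k-1}\binom{n}{r}.
\end{equation}
\end{thm}

In~\cite{AGLP}, case (ii) rests on a covering lemma of Gerbner (see~\cite[Lemma~3.2]{AGLP}). Case (iv) is split into $k=3$ and $k\geq4$, and the latter uses a theorem of Frankl and F\"uredi~\cite{FF85} twice. Here a short induction on matchings (Lemma~\ref{lem:matching}) replaces both tools. Applied to the complex itself it gives (ii), and applied to the link of a pair of vertices it gives (iv) for all $k\geq3$ at once. Cases (i) and (iii) were already elementary, and we keep the ideas of~\cite{AGLP} there.

The second theorem concerns the matching $M^k_t$, the linear cycle $C^k_{2t}$, and the complex $\cD(C^k_{2t})$ generated by this cycle. It was proved in~\cite[Theorem~1.4]{AGLP} with the error term $o(n^{k-1})$.

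\begin{thm}
\label{thm:asymptotic}
For all $k\geq3$ and $t\geq2$ there is $\gamma>0$ with the following property. Every $(k-1)$-dimensional simplicial complex $\FF$ with $M^k_t\subseteq\FF\subseteq\cD(C^k_{2t})$ is asymptotically trivial and satisfies
\[\ex(n,\FF)=2^{t-1}\binom{n}{k-1}+O(n^{k-1-\gamma}).\]
\end{thm}

The difficulty here is to show that a $C^k_{2t}$-free hypergraph has few $(k-1)$-sets lying in $t$ or more edges. For this,~\cite{AGLP} quotes a theorem of Kostochka, Mubayi, and Verstra\"ete~\cite[Theorem~6.1]{KMV}. These authors give each $(k-1)$-set a list of \emph{colours}, namely the vertices that extend it to an edge, and they locate a complete $(k-1)$-partite family of such sets by random sampling. To turn this family into a cycle they use an induction along exponentially long paths, an asymmetric variant of Hall's theorem, and a construction joining two blocks with disjoint colours~\cite[Lemmas~4.1,~4.3,~4.4]{KMV}. The recent work of Balogh, Garcia, and Methuku~\cite{BGM} on linear cycles also builds on this argument.

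We keep the lists and the sampling, but replace those three lemmas by one observation, made \emph{before} sampling: a list of $t$ colours contains either two rare colours or $t-1$ popular ones. With two rare colours per list, Hall's theorem applies directly to a random cycle. With $t-1$ popular colours, the pigeonhole principle makes them the same in many lists, and the cycle can be written down explicitly.

The note is organised in the following way. Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:preliminary} contains all auxiliary results with their proofs. Theorems~\ref{thm:trivial} and~\ref{thm:asymptotic} are deduced in Sections~\ref{sec:trivial} and~\ref{sec:asymptotic}, and Section~\ref{sec:conclusion} has some final comments.

\section{Notations and definitions}
\label{sec:notation}

A \emph{down-set} is a family of sets, called edges, that is closed under taking subsets. Unlike a simplicial complex, it need not contain all singletons. For a down-set $\HH$ on a vertex set $V$, we write $|\HH|$ for its number of edges, $\HH^k$ for the hypergraph of its edges of size $k$ (its \emph{$k$-edges}), and $\HH-v$ for the down-set of edges avoiding $v$. A vertex $v\notin S$ \emph{extends} an edge $S$ if $S\cup\{v\}\in\HH$, and $d(S)$ is the number of such vertices. The \emph{link} of $S$ is the down-set $\{T\subseteq V\setminus S:\,S\cup T\in\HH\}$. For a hypergraph $Q$, the complex $\cD(Q)$ consists of the singletons of $V(Q)$ and all subsets of edges of $Q$.

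A \emph{clique} of order at least $k$ in a $k$-uniform hypergraph is a set of at least $k$ vertices all of whose $k$-subsets are edges. The \emph{matching} $M^k_t$ consists of $t$ pairwise disjoint $k$-sets. A sequence of sets is a \emph{linear path} if consecutive sets have exactly one common vertex and all other pairs are disjoint. A cyclic sequence of $\ell\geq3$ sets of size $k$ with the same property, and with no vertex in three of the sets, is a \emph{linear cycle} $C^k_\ell$. A hypergraph, uniform or not, is \emph{edge-degenerate} if its edges can be ordered so that each edge after the first meets the union of the earlier edges in a subset of a single earlier edge.

Throughout, $n$ is large in terms of the fixed parameters. For $k,t\geq1$ put
\[\sigma_{k,t}(n)=2^{t-1}\sum_{r=0}^{k-1}\binom{n-t+1}{r}=2^{t-1}\binom{n}{k-1}+O(n^{k-2}).\]
This counts the subsets of an $n$-set with at most $k-1$ vertices outside a fixed $(t-1)$-set $A$. Sorting those of size at least $k$ by their number $r$ of vertices in $A$ and their number $k-i$ of vertices outside $A$ shows that $\sigma_{k,t}(n)$ equals the right-hand side of~\eqref{eq:formula}. These larger sets are cliques in the hypergraph of all $k$-sets meeting $A$, which is $M^k_t$-free. Hence, for $(k-1)$-dimensional $\FF$,
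\begin{equation}
\label{eq:star}
M^k_t\subseteq\FF\quad\Longrightarrow\quad\sigma_{k,t}(n)\leq\tau(n,\FF)\leq\ex(n,\FF).
\end{equation}

\section{Preliminary results}
\label{sec:preliminary}

\subsection{Counting edges in an $M^k_t$-free down-set}

The first lemma is~\cite[Proposition~3.1]{AGLP}, extended to $k=1$; cliques of a fixed order were counted earlier by Liu and Wang~\cite{LW}. Our proof adapts the induction that Erd\H{o}s~\cite{Er65} used for uniform hypergraphs.

\begin{lem}
\label{lem:matching}
Let $k,t\geq1$ and let $n$ be large. An $M^k_t$-free down-set $\HH$ on $n$ vertices has at most $\sigma_{k,t}(n)-\sum_{r=0}^{k-1}\binom{n}{r}$ edges of size at least $k$.
\end{lem}

\begin{proof}
After adding all sets of size less than $k$ to $\HH$, the claim reads $|\HH|\leq\sigma_{k,t}(n)$. We use induction on $t$, the case $t=1$ being clear. Let $t\geq2$. If $\HH-v$ is $M^k_{t-1}$-free for some vertex $v$, then
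\[|\HH|\leq2|\HH-v|\leq2\sigma_{k,t-1}(n-1)=\sigma_{k,t}(n).\]
Otherwise, for every $v$ there is a set $W_v\not\ni v$ that is the union of $t-1$ disjoint $k$-edges. No edge has $k$ vertices outside $W_v$. Since $v$ itself is outside $W_v$, every vertex $v$ lies in $O(n^{k-2})$ edges. Moreover, for any one fixed $v$, all edges of size at least $k$ meet $W_v$. So there are only $O(n^{k-2})$ of them, while the claimed bound is $\Omega(n^{k-1})$.
\end{proof}

\subsection{Counting edges in a complex without an edge-degenerate hypergraph or a linear cycle}

The next lemma is a form of the deletion argument of~\cite{AGLP,KMV}. We delete small edges of every size, not just of size $k-1$, which makes the embedding greedy. Building a cycle from a triangulation goes back to~\cite[Lemma~3.2]{KMV}, see also~\cite{BNS}.

\begin{lem}
\label{lem:deletion}
Let $Q$ be a hypergraph on $q$ vertices. Suppose that $Q$ is edge-degenerate with all edges of size at most $k$, or that $k\geq3$ and $Q=C^k_\ell$. Then every $\cD(Q)$-free simplicial complex $\HH$ satisfies
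\[|\HH|\leq\sum_{S\in\HH,\ |S|<k}2^{\min\{d(S),q\}}.\]
\end{lem}

\begin{proof}
If $Q=C^k_\ell$, let $v_1,\dots,v_\ell$ be its vertices of degree two in cyclic order. The triples $\{v_1,v_i,v_{i+1}\}$ for $i=2,\dots,\ell-1$, followed by the edges of $Q$, form an edge-degenerate hypergraph that contains $Q$ and has the same vertices. So we may assume that $Q$ is edge-degenerate. We treat its isolated vertices as edges of size one.

As long as some edge $S$ with $|S|<k$ is extended by at most $q$ vertices in the current down-set, delete all edges containing $S$. This removes at most $2^{\min\{d(S),q\}}$ edges, among them $S$, and leaves a down-set. It suffices to show that nothing remains at the end.

Suppose that a non-empty down-set remains. Each of its edges of size less than $k$ is extended by more than $q$ vertices. We embed the edges of $Q$ in their given order. When we reach an edge $e$, the part of $e$ that is already embedded is empty or lies in an earlier edge, so its image is an edge. We then add the other vertices of $e$ one by one, each time choosing an unused extending vertex. This produces a copy of $\cD(Q)$, a contradiction.
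\end{proof}

\subsection{Sets of large degree in a hypergraph without an even linear cycle}

Let $r\geq2$, and let $\cG$ be a family of $r$-subsets of an $n$-set $V$ in which each member $S$ has a \emph{list} $L(S)\subseteq V\setminus S$ of at most $t$ vertices, called \emph{colours}. A \emph{box} is an array of vertices with $r$ rows and $m$ columns, and a \emph{cell} is a set obtained by choosing one entry from each row. A box is \emph{good for $\cG$} if its entries are distinct, all its cells belong to $\cG$, and no entry appears in the list of a cell.

The cells of a good box contain a linear path with any number $\ell\leq m$ of sets, and a copy of $C^r_\ell$ for every even $\ell$ with $4\leq\ell\leq m$. Indeed, take a path or cycle alternating between the first two rows, and give each of its edges a private entry in every other row. Good boxes are found by the classical convexity argument of Erd\H{o}s~\cite{Er64}.

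\begin{lem}
\label{lem:box}
If $|\cG|\geq\alpha n^r$, then a box with independent uniformly random entries is good for $\cG$ with probability at least $\alpha^{m^r}-O(1/n)$. The implied constant depends only on $r$, $m$, and $t$.
\end{lem}

\begin{proof}
Let $p_i$ be the probability that all cells lie in $\cG$ when the first $i$ rows have $m$ random entries each and the other rows have just one. Then $p_0\geq\alpha$. Conditioned on the other rows, the entries of row $i$ succeed independently with a common probability $\xi$. By Jensen's inequality, $p_i=\mathbb{E}[\xi^m]\geq(\mathbb{E}\xi)^m=p_{i-1}^m$, and hence $p_r\geq\alpha^{m^r}$.

Two given entries coincide with probability $1/n$. The list of a cell avoids the entries of that cell, and it contains any other given entry with probability at most $t/n$. A union bound finishes the proof.
\end{proof}

We now come to the main step. With $o(n^{k-1})$ as the bound, it is the even cycle case of~\cite[Lemma~5.1]{KMV}. The comparison of three consecutive colours in Case~2 is taken from the proof of~\cite[Lemma~4.4]{KMV}, where it is used for cycles of length four.

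\begin{thm}
\label{thm:degree}
For all $k\geq3$ and $t\geq2$ there is $\gamma\in(0,1)$ such that the following holds for large $n$. In a $C^k_{2t}$-free $k$-uniform hypergraph $G$ on $n$ vertices, fewer than $2n^{k-1-\gamma}$ sets of size $k-1$ lie in $t$ or more edges.
\end{thm}

\begin{proof}
Put
\[r=k-1,\qquad m=3t,\qquad N=m^r,\qquad\gamma=\frac{1}{2tN^2},\qquad\varepsilon=n^{-\gamma},\qquad\delta=\varepsilon^{N+1}.\]
Let $\cS$ be the family of $r$-sets lying in at least $t$ edges, and suppose that $|\cS|\geq2\varepsilon n^r$. For each $S\in\cS$ fix a list $L(S)$ of exactly $t$ vertices that extend $S$ to an edge of $G$. Call a colour \emph{popular} if it appears in at least $\delta n^r$ lists, and \emph{rare} otherwise. There are at most $t/\delta$ popular colours. Every list has at least two rare colours or at least $t-1$ popular ones, so one of the following cases occurs. In each of them we find a copy of $C^k_{2t}$.

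\medskip\noindent
\textbf{Case 1:} at least $\varepsilon n^r$ lists contain two rare colours.

Let $\cG$ consist of the corresponding sets, and shrink each of their lists to two rare colours. By Lemma~\ref{lem:box}, a random box is good for $\cG$ with probability at least $\varepsilon^N-O(1/n)=(1-o(1))\varepsilon^N$. Two cells that share no position of the array are independent. The list of a member of $\cG$ meets at most $2\delta n^r$ lists, so the probability that both cells lie in $\cG$ and their lists meet is at most $2r!\,\delta=o(\varepsilon^N)$. As there are only $N$ cells, there is a good box in which disjoint cells have disjoint lists.

Take cells $S_1,\dots,S_{2t}$ of this box that form a linear cycle. Since $2t\geq4$, any three of them include two disjoint ones, so each colour appears in at most two of their lists. Any $j$ of these lists therefore contain at least $j$ colours in total, and Hall's theorem~\cite{Hall} gives distinct colours $c_i\in L(S_i)$. These lie outside the box, so the edges $S_i\cup\{c_i\}$ form a copy of $C^k_{2t}$.

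\medskip\noindent
\textbf{Case 2:} at least $\varepsilon n^r$ lists contain $t-1$ popular colours.

By the pigeonhole principle, there are distinct colours $a_1,\dots,a_{t-1}$ that all appear in the lists of at least $\alpha n^r$ sets, where
\[\alpha=\varepsilon(\delta/t)^{t-1}=\Omega(\varepsilon^{tN}).\]
Let $\cG$ be the family of these sets. Since $\alpha^N=\Omega(n^{-1/2})$, Lemma~\ref{lem:box} gives a box that is good for $\cG$. Take cells $S_1,\dots,S_{3t-1}$ forming a linear path, and write $L(S_i)=\{a_1,\dots,a_{t-1},c_i\}$. All these colours lie outside the box. Define
\[
\Pi_1=\begin{cases}
(S_1,\ S_2\cup\{c_2\},\ S_3\cup\{c_3\},\ S_4)&\text{if }c_2\neq c_3,\\
(S_2,\ S_3\cup\{c_3\},\ S_4\cup\{c_4\},\ S_5)&\text{if }c_2=c_3\neq c_4,\\
(S_1,\ S_2\cup\{c_2\},\ S_4\cup\{c_4\},\ S_5)&\text{if }c_2=c_3=c_4,
\end{cases}
\]
and $\Pi_j=(S_{3j+1},S_{3j+2})$ for $2\leq j\leq t-1$. Then $\Pi_1,\dots,\Pi_{t-1}$ are vertex-disjoint linear paths that avoid $a_1,\dots,a_{t-1}$ and consist of $4+2(t-2)=2t$ sets in total. The two middle sets of $\Pi_1$ are edges of $G$, and the first and last set of every $\Pi_j$ belong to $\cG$. For $j=1,\dots,t-1$, add $a_j$ to the last set of $\Pi_j$ and to the first set of $\Pi_{j+1}$, where $\Pi_t=\Pi_1$. Now all $2t$ sets are edges of $G$, and they form a copy of $C^k_{2t}$.
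\end{proof}

\section{Trivial simplicial complexes}
\label{sec:trivial}

We now prove Theorem~\ref{thm:trivial}. Let $\HH$ be an $\FF$-free simplicial complex on $n$ vertices, and call an edge \emph{big} if it has size at least $k$. By~\eqref{eq:trivial}, triviality follows once we show that $|\HH|\leq\tau(n,\FF)$.

\begin{proof}[Proof of Theorem~\ref{thm:trivial} case (i)]
Here $\FF=\cD(\FF^k)$, so $\HH^k$ is $\FF^k$-free. Every big edge is a clique of $\HH^k$, and thus $|\HH|\leq\tau(n,\FF)$. If $\FF^k$ is edge-degenerate, or a linear cycle with $k\geq3$, then Lemma~\ref{lem:deletion} gives $|\HH|=O(n^{k-1})$. The matching lower bound is~\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial} case (ii)]
By~\eqref{eq:star}, both triviality and~\eqref{eq:formula} follow from $|\HH|\leq\sigma_{k,t}(n)$. If $\HH$ is $M^k_t$-free, this is Lemma~\ref{lem:matching}. Otherwise, start with a copy of $M^k_t$ and greedily add $(k-1)$-edges that are disjoint from all edges chosen so far. As $\HH$ is $\FF$-free, the process stops before $|\cE(\FF)|$ edges have been chosen in total. Every edge of $\HH$ then has at most $k-2$ vertices outside the chosen edges, so $|\HH|=O(n^{k-2})$, which is less than $\sigma_{k,t}(n)$.
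\end{proof}

In the remaining cases we will have exactly one $k$-edge in $\FF$, so that $\tau(n,\FF)=\sum_{r=0}^{k-1}\binom{n}{r}$. Call a $(k-1)$-set \emph{missing} if it is not an edge of $\HH$. Let $\beta$ be the number of big edges and $\mu$ the number of missing sets. It is then enough to show that $\beta\leq\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:trivial} case (iii)]
By case (i), we may assume that $\cE(\FF)$ consists of a $k$-edge and a smaller edge. They share $s$ vertices for some $0\leq s\leq k-2$. Let $x$ be the number of $s$-sets that lie in a $k$-edge of $\HH$, and consider such a set $X$ inside a $k$-edge $A$. An edge containing $X$ cannot have $k-1-s$ vertices outside $A$, since together with $A$ it would yield a copy of $\FF$. So $X$ lies in $O(n^{k-2-s})$ edges and in at least $\binom{n-k}{k-1-s}$ missing sets. Every big edge contains such a set $X$, and every missing set contains $O(1)$ of them. Hence $\beta=O(xn^{k-2-s})$ and $\mu=\Omega(xn^{k-1-s})$, which gives $\beta\leq\mu$.
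\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial} case (iv)]
Being $\FF$-free means the following.
\begin{itemize}
\item[$(*)$] For every $k$-edge $A$ and every $(k-2)$-set $T$ disjoint from $A$, at most one vertex $u\in A$ satisfies $T\cup\{u\}\in\HH$.
\end{itemize}
In particular, no two $k$-edges share exactly two vertices, so the link of every pair of vertices is $M^{k-2}_2$-free. By Lemma~\ref{lem:matching} and Pascal's rule, each pair lies in at most
\[2\sum_{r=0}^{k-3}\binom{n-3}{r}-\sum_{r=0}^{k-3}\binom{n-2}{r}=\binom{n-3}{k-3}\]
big edges. A big edge through a vertex $u$ contains at least $k-1$ pairs through $u$. Thus the number of big edges through any one vertex is at most
\[\frac{n-1}{k-1}\binom{n-3}{k-3}=\left(\frac{k-2}{k-1}+o(1)\right)\binom{n-k}{k-2}\leq\binom{n-k}{k-2}.\]

As in the treatment of $k=3$ in~\cite{AGLP}, we count the pairs $(B,S)$ in which $B$ is a big edge and $S$ is a missing set meeting $B$. By the last bound, each $S$ occurs in at most $(k-1)\binom{n-k}{k-2}$ pairs. By $(*)$, applied to a $k$-edge $A\subseteq B$, each $B$ occurs in at least $(k-1)\binom{n-k}{k-2}$ pairs. Therefore $\beta\leq\mu$.
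\end{proof}

\section{Asymptotically trivial simplicial complexes}
\label{sec:asymptotic}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Let $\HH$ be an $\FF$-free simplicial complex on $n$ vertices. Then $\HH$ is $\cD(C^k_{2t})$-free, and so $\HH^k$ is $C^k_{2t}$-free. Consider the sum in Lemma~\ref{lem:deletion} with $Q=C^k_{2t}$. A $(k-1)$-edge $S$ with $d(S)\leq t-1$ contributes at most $2^{t-1}$ to it. By Theorem~\ref{thm:degree}, there are only $O(n^{k-1-\gamma})$ other edges of size less than $k$, and each of them contributes $O(1)$. Combining this with~\eqref{eq:star}, we obtain
\[2^{t-1}\binom{n}{k-1}-O(n^{k-2})\leq\tau(n,\FF)\leq\ex(n,\FF)\leq2^{t-1}\binom{n}{k-1}+O(n^{k-1-\gamma}).\]
This proves both assertions.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:asymptotic} involves only even cycles, and Theorem~\ref{thm:degree} is stated accordingly. The argument of~\cite{KMV} also handles paths and odd cycles, and~\cite[Theorem~3.3]{AGLP} uses this to count cliques when one of those is forbidden. We have not reproved these further results.

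Our value $\gamma=1/\bigl(2t(3t)^{2k-2}\bigr)$ was chosen for convenience. For two disjoint triples joined by a $2$-edge, Conlon, Piga, and Sch\"ulke~\cite[Theorem~1.2]{CPS} determined the extremal number up to an additive constant, so much smaller errors are sometimes possible.

\begin{quest}
Does Theorem~\ref{thm:asymptotic} hold with the error term $O(n^{k-2})$?
\end{quest}

\end{document}
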